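\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{^\intercal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Pb}{\mathbf{P}}
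\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A Short Proof of Signed Support Recovery\\ for Single Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the single index model $Y=f(\bX\T\bbeta,\varepsilon)$ with
$\bX\sim N_p(0,\mathbb{I}_p)$, where $\bbeta$ has $s$ nonzero entries, each
equal to $\pm1/\sqrt s$. Neykov, Lin and Liu proved that diagonal thresholding
sliced inverse regression (DT-SIR) and a semidefinite program (SDP) both recover
the signed support of $\bbeta$ from a constant multiple of $s\log(p-s)$
observations when $s=O(p^{1-\delta})$, and that this order is optimal. We give a
short proof. With high probability the random slices are cut out by intervals
from a deterministic list of polynomial length, so Hoeffding's inequality and a
union bound control all of them. Perron's theorem then gives the signs and solves
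the SDP. The resulting guarantees hold in finite samples, for every $s$, and with
a fixed number of slices.
\end{abstract}

\section{Introduction}

When a data set has more predictors than observations, the first task is often to
decide which predictors matter. Sliced inverse regression (SIR), due to
\citet{li1991}, is attractive for this purpose because it requires no knowledge
of the link between the predictors and the response. It sorts the observations by
response, cuts them into slices, and averages the predictors within each slice.
The sorting also complicates its analysis: the slices depend on the data, so the
terms being averaged are not independent.

\citet{nll}, henceforth NLL, studied SIR for the single index model (SIM)
\begin{equation}\label{model}
Y=f(\bX\T\bbeta,\varepsilon),\qquad \bX\sim N_p(0,\mathbb{I}_p),\qquad
\bbeta\in\{0,\pm1/\sqrt s\}^p,\quad\|\bbeta\|_2=1,
\end{equation}
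where $\varepsilon$ is independent of $\bX$ and $Y$ has a continuous distribution
function. Their class $\mathcal F_A$, for $0<A\le1$, consists of the models that
are sliced stable (Definition \ref{def:ss}) and satisfy
\[
C_V:=\var\big(\e[\bX\T\bbeta\mid Y]\big)\ge A .
\]
Put $\Gamma=n/(s\log(p-s))$ and suppose that $s=O(p^{1-\delta})$ for some
$\delta>0$. Their main result is that DT-SIR and an SDP recover the signed support
of $\bbeta$, with probability tending to one, once $\Gamma$ exceeds a constant.
Below another constant, every algorithm fails with probability at least $1/2$.

We reprove this result from two observations. First, divide the line in advance
into $n^3$ cells of equal probability under the law of $Y$. With high probability
no cell contains two responses. Each slice is then \emph{exactly} the set of
observations whose response lies in one of at most $n^6$ fixed intervals, and a
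sum over a fixed interval is an ordinary i.i.d.\ sum. Second, the SIR matrix is a
Gram matrix, and the first observation locates the vectors that generate it. After
a change of signs, its entries lie above a threshold on the support block and
below that threshold in absolute value elsewhere. Perron's theorem shows that both
algorithms succeed on every such matrix.

\subsection{Related Work}

DT-SIR was introduced by \citet{lzz2018}. Their analysis and that of NLL condition
on the order statistics that bound the slices. In NLL this requires the
Dvoretzky--Kiefer--Wolfowitz inequality, a Bernstein inequality developed for
conditioned sub-Gaussian variables, and a separate treatment of the boundary
observation in each slice. These are combined in a six-term error bound for the
diagonal of the SIR matrix. The SDP needs in addition a second such bound for the
off-diagonal entries, a $\chi^2$ tail bound, and an $\ell_\infty$ eigenvector
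perturbation lemma from \citet{aw2009}. Our proof uses none of these steps.

Later work on high-dimensional SIR \citep{lzz2019,llhl2021} builds on the
deviation inequality of \citet{lzz2018}, which \citet{htl2023} extended to a
weaker stability condition. \citet{nlc2016} reach the same sample size with
covariance screening and the Lasso, which are different algorithms and need
different assumptions on the link.

Several of our ingredients have antecedents. \citet{portier2016} handled random
slices through empirical processes of the predictors weighted by indicators of the
response, and obtained limit theorems in fixed dimension. Lemma \ref{lem:slices}
is a finite-sample version of that viewpoint, and its quantile grid is the device
familiar from the Glivenko--Cantelli theorem. The SDP is due to \citet{dgjl2007}.
The upper bound \eqref{eq:dual} on its objective is the dual certificate used by
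\citet{aw2009} and NLL. The idea of exploiting a block with large entries and a
rank-one sign pattern, which is the setting of Perron's theorem, appears in
\citet[Theorem 1]{lv2015}, where it rules out false negatives in sparse PCA. The
lower bound is the usual Fano argument, as in \citet{wainwright2009} and NLL.

\subsection{Preliminaries and Notation}

We observe $n=mH$ i.i.d.\ copies $(Y_i,\bX_i)$ of $(Y,\bX)$, with $p\ge2$. The
$h$th slice consists of the observations whose responses have ranks
$(h-1)m+1,\dots,hm$. Let $\overline X^j_h$ be the average of the $j$th predictor
$X^j$ over that slice. The SIR matrix $\Vb$ is the Gram matrix
\[
\Vb^{jk}=\frac1H\sum_{h=1}^H\overline X^j_h\,\overline X^k_h
=\langle\bu_j,\bu_k\rangle,\qquad
\bu_j:=H^{-1/2}\big(\overline X^j_h\big)_{h\le H}\in\RR^H .
\]
Write $S$ for the support of $\bbeta$, and set $\mm_j(Y)=\e[X^j\mid Y]$ and
$v_j=\var[\mm_j(Y)]$. The Euclidean norm is denoted by $\|\cdot\|$, and
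$\|\xi\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\e|\xi|^q)^{1/q}$.

The recovery guarantees rest on one cited result, Hoeffding's inequality
\citep[Proposition 5.10 and Remark 5.18]{vershynin2012}. It states that there is
an absolute constant $c>0$ such that i.i.d.\ variables with
$\|\xi_i\|_{\psi_2}\le\cK$ satisfy
\begin{equation}\label{eq:hoeffding}
\p\Big(\Big|\frac1n\sum_{i=1}^n\xi_i-\e\xi_1\Big|>t\Big)
\le e\cdot\exp(-cnt^2/\cK^2)\qquad\text{for all }t>0 .
\end{equation}

\subsection{Organization}

Section \ref{sec:main} states the results, and Sections \ref{sec:pf1} and
\ref{sec:pf2} prove the recovery guarantees. Section \ref{sec:disc} discusses the
role of sliced stability. Appendix \ref{app} contains the proofs of three short
lemmas and of the lower bound.

\section{Main Results}\label{sec:main}

\subsection{Sliced Stability}

We use the same regularity condition as NLL.

\begin{definition}[Sliced Stability]\label{def:ss}
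The model is \emph{sliced stable} if there are constants $0<l<1<K$, $M>0$, $C>0$
and $0\le\kappa<1$ with the following property. For every $H>M$ and every
partition of $\RR$ into intervals $J_1,\dots,J_H$ with
$l/H\le\p(Y\in J_h)\le K/H$,
\[
\sum_{h=1}^H\var[\mm_j(Y)\mid Y\in J_h]\le CH^\kappa v_j\qquad\text{for all }j\in S .
\]
\end{definition}

From now on the number of slices is any fixed integer $H$ such that
\begin{equation}\label{eq:H}
H>M\qquad\text{and}\qquad CKH^{\kappa-1}\le1/10 .
\end{equation}
In particular, $H$ does not depend on $n$, $p$ or $s$.

\subsection{Optimal sample size for support recovery}

\subsubsection{Information theoretic barrier}

The obstruction already occurs in the linear model
\begin{equation}\label{eq:linear}
Y=\bX\T\bbeta+\varepsilon,\qquad\varepsilon\sim N(0,\sigma^2).
\end{equation}

\begin{proposition}\label{prop:lower}
Model \eqref{eq:linear} belongs to $\mathcal F_{1/(1+\sigma^2)}$. Let $S$ be
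uniform among the $s$-subsets of $\{1,\dots,p\}$, and let $\bbeta=s^{-1/2}\one_S$.
If $p-s\ge15$ and $\Gamma\le\sigma^2/2$, then every estimator of $S$, randomized
or not, errs with probability at least $1/2$.
\end{proposition}

\subsubsection{Optimality of DT-SIR}

The model enters the analysis through a standard identity.

\begin{lemma}\label{lem:signal}
In model \eqref{model}, $\mm_j(Y)=\beta_j\,\e[\bX\T\bbeta\mid Y]$ for all $j$.
Hence $v_j=C_V/s$ for $j\in S$, and $\mm_j(Y)=0$ for $j\notin S$.
\end{lemma}

\begin{algo}[DT]\label{alg:dt}
Return the set $\widehat S$ of indices of the $s$ largest diagonal entries of
$\Vb$.
\end{algo}

\begin{theorem}\label{thm:dt}
Let the model belong to $\mathcal F_A$, and let $H$ satisfy \eqref{eq:H}. There is
a constant $\Omega$, depending only on $A,l,K$ and $H$, such that if
\begin{equation}\label{eq:n}
n\ge\Omega\,s\log p,
\end{equation}
then $\widehat S=S$ with probability at least $1-1/n$.
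\end{theorem}

\begin{algo}[DT-SIR]\label{alg:dtsir}
Compute $\widehat S$ by Algorithm \ref{alg:dt}. Return the signs of the principal
eigenvector of $\Vb_{\widehat S,\widehat S}$, extended by zeros outside
$\widehat S$.
\end{algo}

\begin{proposition}\label{prop:dtsir}
Under the hypotheses of Theorem \ref{thm:dt}, with the same $\Omega$, Algorithm
\ref{alg:dtsir} returns $\pm\sign(\bbeta)$ with probability at least $1-1/n$.
\end{proposition}

\subsubsection{Optimality of SDP}

\begin{algo}[SDP]\label{alg:sdp}
Given $\lambda>0$, compute
\begin{equation}\label{eq:sdp}
\widehat\Zb\in\operatorname*{argmax}_{\Zb\succeq0,\ \tr\Zb=1}\
\Big\{\tr(\Vb\Zb)-\lambda\sum_{j,k}|\Zb_{jk}|\Big\},
\end{equation}
and return the signs of the principal eigenvector of $\widehat\Zb$.
\end{algo}

\begin{theorem}\label{thm:sdp}
Under the hypotheses of Theorem \ref{thm:dt}, with the same $\Omega$, the
following holds with probability at least $1-1/n$. For every
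$\lambda\in[C_V/(8s),\,C_V/(2s)]$, program \eqref{eq:sdp} has a unique solution.
This solution has the form $\bz\bz\T$ with $\sign(\bz)=\sign(\bbeta)$.
\end{theorem}

The interval contains the value $\lambda=C_V/(2s)$ used by NLL. On the same event
it also contains $\frac13\max_j\Vb^{jj}$, which can be computed without knowing
$s$ or $C_V$.

\begin{remark}[Rescaled sample size]
Suppose that $s=O(p^{1-\delta})$ and $\Gamma\ge2\Omega$. For all $p$ beyond some
$p_0$ we have $p-s\ge\sqrt p$, so \eqref{eq:n} holds. For $p\le p_0$ it holds as
soon as $n\ge\Omega p_0\log p_0$. All three algorithms therefore succeed with
probability tending to one as $n\to\infty$, which gives Theorems 1 and 2 and
Proposition 3 of NLL. Their Proposition 2 follows from our Proposition
\ref{prop:lower}.
\end{remark}

\begin{remark}[Unknown mean]\label{rem:mean}
As in NLL, the three guarantees extend to $\bX\sim N_p(\bmu,\mathbb I_p)$. The
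assumptions are then placed on $(Y,\bX-\bmu)$, and $\Vb$ is replaced by
$\widehat\Vb^{jk}=H^{-1}\sum_h(\overline X^j_h-\overline X^j)
(\overline X^k_h-\overline X^k)$, where $\overline X^j$ is the overall sample
mean. We verify this at the end of Section \ref{sec:pf2}.
\end{remark}

\section{Proof of Theorem \ref{thm:dt}}\label{sec:pf1}

NLL prove their theorem under conditions weaker than \eqref{model}, and we do the
same. In this section we assume only that $Y$ is continuously distributed, that
sliced stability holds, and that for some set $S$ of size $s$:
\begin{itemize}
\item[i.] each $X^j$ is centered with $\|X^j\|_{\psi_2}\le\cK$, where $\cK\ge1$;
\item[ii.] $v_j\ge A/s$ for $j\in S$, where $0<A\le1$;
\item[iii.] $\mm_j(Y)=0$ for $j\notin S$.
\end{itemize}
The constant $\Omega$ then also depends on $\cK$. By Lemma \ref{lem:signal}, models
in $\mathcal F_A$ satisfy these conditions with $\cK=1$.

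Adjoin the constant predictor $X^0=1$, so that $\overline X^0_h=1$. For an interval
$J$ define
\[
\Psi_j(J)=\e\big[X^j\one\{Y\in J\}\big],\qquad 0\le j\le p .
\]
We will evaluate such population quantities at intervals that depend on the
sample. The sample is then held fixed, and the expectation is over an independent
copy of $(Y,\bX)$. The next lemma is the only probabilistic step.

\begin{lemma}\label{lem:slices}
Let $t>0$. Outside an event of probability at most
\begin{equation}\label{eq:fail}
\frac1{2n}+e\,(p+1)\,n^6\exp(-cnt^2/\cK^2),
\end{equation}
there is a partition of $\RR$ into intervals $J_1,\dots,J_H$ such that
\begin{equation}\label{eq:slices}
\big|\overline X^j_h/H-\Psi_j(J_h)\big|\le t
\qquad\text{for all }0\le j\le p\text{ and }1\le h\le H .
\end{equation}
\end{lemma}

We apply the lemma with $t=\eta/H$, where
\[
\eta=\eta_0\sqrt{A/s},\qquad\eta_0=\min\{1-l,\ K-1,\ 1/10\}.
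\]
To bound \eqref{eq:fail}, put $x=n/s$ and $b=c\eta_0^2A/(H\cK)^2$. Choose
$\Omega\ge18/b$ so large that $6y^7e^{-by/2}\le1$ for all $y\ge\Omega\log2$. Under
\eqref{eq:n} we have $x\ge\Omega\log2$ and $p^9\le e^{bx/2}$. Since $n\le xp$ and
$p+1\le p^2$,
\[
2n\cdot e\,(p+1)\,n^6e^{-bx}\le6x^7p^9e^{-bx}\le1 .
\]
Thus \eqref{eq:slices} holds on an event $E$ of probability at least $1-1/n$. The
rest of the argument is deterministic and takes place on $E$.

Put $\pi_h=\Psi_0(J_h)=\p(Y\in J_h)$ and
$\bw_j=H^{1/2}(\Psi_j(J_h))_{h\le H}$. The cases $j=0$ and $j\ge1$ of
\eqref{eq:slices} give, respectively,
\begin{equation}\label{eq:close}
|H\pi_h-1|\le\eta_0\qquad\text{and}\qquad\|\bu_j-\bw_j\|\le\eta .
\end{equation}
The first bound implies $l/H\le\pi_h\le K/H$, so sliced stability applies to this
partition. Let $j\in S$, and write
$\mu^j_h=\Psi_j(J_h)/\pi_h=\e[\mm_j(Y)\mid Y\in J_h]$. Since $\e\,\mm_j(Y)=0$, the
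law of total variance and \eqref{eq:H} give
\begin{equation}\label{eq:anova}
0\le v_j-\sum_h\pi_h(\mu^j_h)^2=\sum_h\pi_h\var[\mm_j(Y)\mid Y\in J_h]
\le\frac KH\,CH^\kappa v_j\le\frac{v_j}{10}.
\end{equation}
Now $\|\bw_j\|^2=\sum_h(H\pi_h)\,\pi_h(\mu^j_h)^2$ and $0.9\le H\pi_h\le1.1$.
Together with condition iii, this yields
\begin{equation}\label{eq:w}
0.9\sqrt{v_j}\le\|\bw_j\|\le1.1\sqrt{v_j}\quad(j\in S),
\qquad\qquad\bw_k=0\quad(k\notin S).
\end{equation}
For $j\in S$, condition ii gives $\eta\le0.1\sqrt{v_j}$. The triangle inequality
therefore shows that
\begin{equation}\label{eq:u}
\|\bu_k\|\le0.1\sqrt{v_j},\qquad 0.8\sqrt{v_j}\le\|\bu_j\|\le1.2\sqrt{v_j}
\qquad(j\in S,\ k\notin S).
\end{equation}
Hence $\Vb^{jj}=\|\bu_j\|^2>\|\bu_k\|^2=\Vb^{kk}$ for all $j\in S$ and
$k\notin S$, and $\widehat S=S$. \qed

\section{Proof of Proposition \ref{prop:dtsir} and Theorem \ref{thm:sdp}}
\label{sec:pf2}

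We return to model \eqref{model} and stay on the event $E$. Put $v=C_V/s$. Let
$\Db$ be the diagonal matrix with entries $d_j=\sign(\beta_j)$ on $S$ and $1$
elsewhere. By Lemma \ref{lem:signal}, the vectors $d_j\bw_j$, $j\in S$, all equal
one vector $\bw$, and $\|\bw\|\ge0.9\sqrt v$ by \eqref{eq:w}. For $j,k\in S$, both
$d_j\bu_j$ and $d_k\bu_k$ lie in the ball of radius $0.1\sqrt v$ about $\bw$, and
so does their midpoint. Consequently
\begin{equation}\label{eq:on}
d_jd_k\Vb^{jk}=\Big\|\frac{d_j\bu_j+d_k\bu_k}2\Big\|^2
-\Big\|\frac{d_j\bu_j-d_k\bu_k}2\Big\|^2\ge0.64v-0.01v>\frac v2
\qquad(j,k\in S).
\end{equation}
For the other entries, \eqref{eq:u} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:off}
|\Vb^{jk}|\le0.12v<v/8\qquad\big((j,k)\notin S\times S\big).
\end{equation}
We now use the symmetric case of Perron's theorem.

\begin{lemma}\label{lem:perron}
If a real symmetric matrix has strictly positive entries, then its largest
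eigenvalue is positive and simple, and has an eigenvector with strictly positive
entries.
\end{lemma}

By \eqref{eq:on}, the lemma applies to $(\Db\Vb\Db)_{S,S}$. The principal
eigenvector of $\Vb_{S,S}$ therefore has signs $\pm(d_j)_{j\in S}$. Since
$\widehat S=S$, Proposition \ref{prop:dtsir} follows.

Next let $v/8\le\lambda\le v/2$. The map $\Zb\mapsto\Db\Zb\Db$ preserves the
feasible set and the penalty in \eqref{eq:sdp}, so we may replace $\Vb$ by
$\Db\Vb\Db$ and assume that all $d_j=1$. Define
\[
\Bb^{jk}=\Vb^{jk}-\lambda\quad\text{on }S\times S,\qquad\qquad
\Bb^{jk}=0\quad\text{elsewhere}.
\]
By \eqref{eq:on} and Lemma \ref{lem:perron}, the largest eigenvalue $\theta$ of
$\Bb$ is positive and simple. It has a unit eigenvector $\bz$ that is positive on
$S$ and zero elsewhere. By \eqref{eq:off}, $|\Vb^{jk}-\Bb^{jk}|\le\lambda$ for all
$j,k$. Every feasible $\Zb$ thus satisfies
\begin{equation}\label{eq:dual}
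\tr(\Vb\Zb)-\lambda\sum_{j,k}|\Zb_{jk}|\ \le\ \tr(\Bb\Zb)\ \le\ \theta .
\end{equation}
Because $\theta$ is simple, the spectral decomposition of $\Zb$ shows that the
second inequality is an equality only for $\Zb=\bz\bz\T$. For that matrix the first
inequality is an equality too, since $\bz\bz\T$ is entrywise nonnegative and
supported on $S\times S$. So $\bz\bz\T$ is the unique solution. Undoing the change
of signs proves Theorem \ref{thm:sdp}. \qed

\medskip
Two assertions from Section \ref{sec:main} remain. First, \eqref{eq:u} gives
$\max_j\Vb^{jj}\in[0.64v,1.44v]$, so one third of this maximum lies in
$[v/8,v/2]$. Second, the matrix $\widehat\Vb$ of Remark \ref{rem:mean} is unchanged
by translating $\bX$, so we may take $\bmu=0$. It is the Gram matrix of the vectors
$\Pb\bu_j$, where $\Pb$ is the orthogonal projection onto the vectors in $\RR^H$
with sum zero. Since $\sum_h\Psi_j(J_h)=\e X^j=0$, we have $\Pb\bw_j=\bw_j$, and
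hence $\|\Pb\bu_j-\bw_j\|\le\eta$. This is the only property of $\bu_j$ used after
\eqref{eq:close}, so all the conclusions hold for $\widehat\Vb$.

\section{Discussion}\label{sec:disc}

Sliced stability was used only in \eqref{eq:anova}, and its role is to make $H$
explicit and uniform over a class of links. For a single fixed pair
$(f,\varepsilon)$ with continuous response and $C_V>0$, it can be dropped. Indeed,
let $F$ be the distribution function of $Y$, and write
$\e[\bX\T\bbeta\mid Y]=g(F(Y))$. The function $g\in L^2[0,1]$ depends only on
$(f,\varepsilon)$. Choose a Lipschitz function, with constant $L$ say, within
$0.2\sqrt{C_V}$ of $g$ in $L^2$. The sum of conditional variances in
\eqref{eq:anova} equals $1/s$ times the squared $L^2$ distance from $g$ to the
functions that are constant on consecutive intervals of lengths
$\pi_1,\dots,\pi_H$. Taking $\eta_0=1/10$, this sum is at most
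$(0.2\sqrt{C_V}+1.1L/H)^2/s$, which is below $v_j/10$ once $H\ge11L/\sqrt{C_V}$.
\citet{htl2023} made a closely related observation for continuous inverse
regression curves.

We have not optimized $\Omega$, and the argument does not locate a sharp threshold
in $\Gamma$. NLL also derive sliced stability from classical smoothness and tail
conditions. That result is separate from the recovery theorems, and we neither use
nor reprove it.

\appendix

\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:signal}]
The centered Gaussian vector $\bX-(\bX\T\bbeta)\bbeta$ is independent of
$(\bX\T\bbeta,\varepsilon)$, and hence of $Y$. Its conditional mean given $Y$ is
therefore zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slices}]
Since $Y$ is continuously distributed, we can divide $\RR$ into $n^3$ deterministic
intervals, called cells, each of probability $n^{-3}$. Let $\mathcal J$ be the
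family of unions of consecutive cells, so that $|\mathcal J|\le n^6$. For fixed $j$
and $J$, the variables $X_i^j\one\{Y_i\in J\}$ are i.i.d.\ with $\psi_2$ norm at
most $\cK$. By \eqref{eq:hoeffding} and a union bound,
\begin{equation}\label{eq:union}
\Big|\frac1n\sum_{i=1}^nX_i^j\one\{Y_i\in J\}-\Psi_j(J)\Big|\le t
\qquad\text{for all }0\le j\le p\text{ and }J\in\mathcal J,
\end{equation}
except with probability at most $e(p+1)n^6\exp(-cnt^2/\cK^2)$.

The probability that some two responses share a cell is at most
$\binom n2n^{-3}\le1/(2n)$. If none do, cut $\RR$ at the right endpoints of the
cells containing the responses of ranks $m,2m,\dots,(H-1)m$. This gives a partition
$J_1,\dots,J_H\in\mathcal J$ in which $J_h$ contains exactly the responses of the
$h$th slice. For $J=J_h$, the average in \eqref{eq:union} equals
$(m/n)\overline X^j_h=\overline X^j_h/H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perron}]
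Let $\Bb$ be the matrix and $\theta\ge\Bb^{11}>0$ its largest eigenvalue. Let $\bz$
be any unit eigenvector for $\theta$. If $\bz$ had entries of both signs, then
$|\bz|\T\Bb|\bz|>\bz\T\Bb\bz=\theta$, which is impossible. So $\bz\ge0$ up to sign,
and then $\bz=\Bb\bz/\theta$ is strictly positive. No two such vectors are
orthogonal, so $\theta$ is simple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use Fano's inequality \citep[Section 2.10]{ct2006}, with the standard bound of
mutual information by Kullback--Leibler divergence $D$. If an index is uniform on
$N\ge2$ values, and the data have law $P_j$ when the index is $j$, then for any law
$Q$ every estimator of the index errs with probability at least
$1-(\max_jD(P_j\|Q)+\log2)/\log N$.

Generate $S=T\cup\{j\}$ by drawing a uniform $(s-1)$-set $T$ and then a uniform $j$
among the remaining $N=p-s+1\ge16$ indices. Reveal $T$ to the estimator. Let $P_j$
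be the law of the sample, and let $Q$ be its law when the coefficient vector in
\eqref{eq:linear} is $s^{-1/2}\one_T$. Conditioning on the predictors gives
\[
D(P_j\|Q)=\frac{n\,\e(X^j)^2}{2s\sigma^2}=\frac{n}{2s\sigma^2}\le\frac14\log N .
\]
For every $T$, the error probability is thus at least
$3/4-\log2/\log N\ge1/2$.

It remains to check membership in the class. Here
$\e[\bX\T\bbeta\mid Y]=Y/(1+\sigma^2)$, so $C_V=1/(1+\sigma^2)$, and $\mm_j(Y)$ is a
multiple of the standard normal variable $W=Y/\sqrt{1+\sigma^2}$. Partition the
range of $W$ into $H\ge2$ intervals of probability at least $l/H$, and put
$R=(3H/l)^{1/4}$. Since $\e W^4=3$, Markov's inequality places all the cut points in
$[-R,R]$. The conditional variances of $W$ on the bounded intervals therefore sum to
at most $4R^2$. On each of the two unbounded intervals $J$, the conditional variance
is at most $\e[W^4\mid W\in J]^{1/2}\le R^2$. The total is at most $6\sqrt{3H/l}$,
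so Definition \ref{def:ss} holds with $\kappa=1/2$.
\end{proof}

\end{document}
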